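\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qpc}{\Q_p^{\mathrm c}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
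\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\example}{\par\smallskip\noindent{\sc Example.} \ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{The central conductor of the completed group algebra of a compact $p$-adic Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fo$ be the valuation ring of a $p$-adic field. The central conductor of a maximal order into $\fo[[G]]$ was computed by Jacobinski for finite $G$, and by Nickel and Forr\'as for $G=H\rtimes\Z_p$ with $H$ finite and $p$ odd. We determine it in terms of characters for every compact $p$-adic Lie group $G$ and every prime $p$. We deduce a criterion for $\fo[[G]]$ to be a maximal order. The same method proves the conjecture of Ardakov and Brown that a prime algebra $\mathbb F_p[[G]]$ is a maximal order if and only if $G$ is dihedral-free.
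\end{abstract}

\section*{Introduction}
{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification:} 16H10, 16S34, 11R23, 22E20}
\footnotetext{{\it Keywords:} central conductor, completed group algebras, maximal orders, reflections}}

Let $K$ be a finite extension of $\Q_p$ with ring of integers $\fo$, and let $G$ be a compact $p$-adic Lie group. Put $\La=\fo[[G]]$ and $\La_K=\La[1/p]$, and let $\zeta(\cdot)$ denote the center of a ring. The central conductor of a maximal order $\tilde\La\supseteq\La$ is
\[
\cF(\tilde\La/\La)=\{z\in\zeta(\La)\mid z\tilde\La\subseteq\La\}.
\]
For finite $G$, Jacobinski \cite{Ja}, \cite[Theorem 27.13]{CR} showed that its component at an irreducible character $\chi$ is $\frac{|G|}{\chi(1)}\fD^{-1}(K(\chi)/K)$, where $\fD$ denotes the different. Nickel \cite[Theorem 3.5]{Ni} treated $G=H\rtimes\Z_p$ with $H$ finite and $p$ odd. His formula contains exponents $r_\chi\le 0$, which he computed in several cases and which Forr\'as \cite{Fo1} determined in general. For odd $p$ the total ring of fractions of $\fo[[H\rtimes\Z_p^d]]$ is studied in \cite{Fo2}. We know of no conductor formula for $p=2$ and infinite $G$, or for general groups of higher dimension.

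In this article we remove all hypotheses on $G$ and $p$. Let $\Irr(G)$ be the set of irreducible $\qpc$-valued characters of $G$ with open kernel, where $\qpc$ is an algebraic closure of $\Q_p$, and let $v$ be the valuation of $\qpc$ with $v(p)=1$. An element $z\in\zeta(\La_K)$ acts on a representation affording $\chi$ by a scalar $\omega_\chi(z)$. We attach two invariants to $\chi$.

Let $H$ be the largest finite normal subgroup of $G$, and let $\eta$ be an irreducible constituent of $\chi|_H$. Let $\pi_\eta$ be a prime element of $K(\eta)$. Put $\pi_\eta'=\pi_\eta$ if $p$ is odd, and let $\pi_\eta'$ be a prime element of $K(\eta)(\sqrt{-1})$ if $p=2$. The first invariant is
\begin{equation}\label{eqn:c}
c_\chi=v\Big(\frac{|H|}{\eta(1)}\Big)-v\big(\fD(K(\eta)/K)\big)-v(\pi_\eta/\pi_\eta').
\end{equation}
It does not depend on $\eta$, and $c_\chi\le v(|H|)$.

For the second, let $\fa$ be a one-dimensional ideal of the Lie algebra $\fg$ of $G$. Its stabilizer $G_\fa$ is open and acts on $\fa$ by a character $\theta_\fa\colon G_\fa\to\Z_p^\times$. Let $D_\fa$ be the largest closed normal subgroup of $G_\fa$ with Lie algebra $\fa$. We call $\chi$ \emph{exceptional} if, for some $\fa$, the restriction $\chi|_{D_\fa}$ has an irreducible constituent $\psi$ such that $\psi$ and $\psi\theta_\fa$ lie in different orbits of $G_\fa\times\Gal(\qpc/K)$. This can only happen if a torsion element of $G$ acts on $\fg$ as a reflection. Our main result, Theorem \ref{thm:main}, states that for every maximal order $\tilde\La\supseteq\La$
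\begin{equation}\label{eqn:main}
\cF(\tilde\La/\La)=\left\{z\in\zeta(\La_K)\ \middle|\
\begin{array}{ll}
v(\omega_\chi(z))\ge c_\chi&\text{for all }\chi\in\Irr(G),\\
\omega_\chi(z)=0&\text{for all exceptional }\chi
\end{array}\right\}.
\end{equation}
This contains the formulae of Jacobinski, Nickel and Forr\'as. Neither the last term of (\ref{eqn:c}) nor the vanishing condition is visible in those cases, and we give examples showing that both are needed.

The proofs in \cite{Ni,Fo1} use reduced traces and the Wedderburn decomposition over a central power series ring. In general $\La$ is not finite over its center, and these tools are not available. We localize instead at the reflexive primes of $\fo[[N]]$, where $N$ is a small uniform subgroup. At the prime above $p$, the traces of the finite quotients of $G$ allow us to replace $\tilde\La$ by an order that comes from a hereditary order in $K[H]$. The other reflexive primes have not been classified. We show, however, that only those defined by reflections can contribute to the conductor. Section 1 contains this step, section 2 treats conductors locally, and section 3 proves (\ref{eqn:main}).

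In section 4 we put (\ref{eqn:main}) into the classical shape for a large class of groups, including $H\rtimes\Z_p^d$ for odd $p$. We also answer the question of Ardakov and Brown \cite[Question B]{AB1} as to when $\La$ is a maximal order, and we prove their conjecture \cite[\S4.5]{AB1} for $\mathbb F_p[[G]]$. They showed that torsion-freeness is sufficient, and proved necessity of their condition for normal subgroups of dimension one. The conjecture is modelled on Brown's theorem on polycyclic-by-finite groups \cite{Br}. The study of maximality of a crossed product through inner actions modulo reflexive primes goes back to \cite{Br} and to Martin \cite{Ma}.

\section{The total ring of fractions and its orders}

Let $\pi$ be a prime element of $\fo$, let $k=\fo/\pi\fo$ and $d=\dim G$. Modules are left modules unless stated otherwise, $x^g=g^{-1}xg$, and $\cQ(\cdot)$ denotes the classical ring of fractions. We use the theory of uniform groups \cite{DDMS} freely.

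\subsection{Reflections}\label{sec:refl}

Choose an open normal uniform subgroup $N_0$ of $G$ and an integer $\kappa\ge2$ with $p^\kappa\nmid[G:N_0]$. Put $N=N_0^{p^\kappa}$. Then $L=\log N$ is a lattice in $\fg$ with $[L,L]\subseteq p^\kappa L$, and no torsion element of $G$ has order divisible by $p^\kappa$. The kernel $\Delta$ of $\Ad$ is the centralizer of $N$. It has open center, so its torsion elements form a finite normal subgroup. This subgroup is $H$, and $\Delta/H$ is a torsion-free pro-$p$-group.

For a one-dimensional ideal $\fa$ of $\fg$ put $A_\fa=\exp(L\cap\fa)$ and fix a topological generator $y_\fa$ of $A_\fa$. Then $N\subseteq G_\fa$, the group $N/A_\fa$ is uniform, and $D_\fa/A_\fa$ is the largest finite normal subgroup of $G_\fa/A_\fa$. By the previous paragraph, applied to $G_\fa/A_\fa$, the group $D_\fa$ consists of the elements of $G_\fa$ that act trivially on $\fg/\fa$ and have finite order modulo $A_\fa$. In particular $\theta_\fa$ has finite order on $D_\fa$.

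A \emph{reflection} is a torsion element $g\in G$ such that $\Ad(g)-1$ has rank one. Its image $\fa$ is an eigenspace and $\fg=\fg^g\oplus\fa$. As $[\fg^g,\fa]\subseteq\fa$, it is an ideal, which we call the \emph{root} of $g$. The reflections with root $\fa$ are the elements of $D_\fa$ on which $\theta_\fa$ is non-trivial. Every element of $gN$ acts non-trivially on $\fa$, since $\theta_\fa(N)\subseteq1+p^\kappa\Z_p$. So all reflections in $gN$ have the same root, and there are only finitely many roots.

\subsection{Overorders}

In sections 1 and 2 we let $\cO$ be $\fo$ or $k$, and put
\[
\La=\cO[[G]],\qquad S=\cO[[N]],\qquad \Om=k[[N]],\qquad Q=\cQ(\La)=\cQ(S)\ast G/N.
\]
If $\cO=\fo$, then $Q$ is semisimple by Maschke's theorem. If $\cO=k$, statements about $\La$ and $Q$ are made only for $H=1$, and then $Q$ is simple \cite[Theorem A]{AB2}.

Let $\fm$ be the maximal ideal of $\Om$. Then $\gr\Om$ is the symmetric algebra of $k\otimes_{\Z_p}L$, where $\ell\in L$ corresponds to the class of $\exp(\ell)-1$ in $\fm/\fm^2$. The $\fm$-adic filtration is Zariskian, so the Artin--Rees lemma holds for it. For a finitely generated $\Om$-module $X$ let $\dim X$ be the Krull dimension of $\gr X$. The dimension of an extension is the maximum of the two dimensions, and $\Ext^i_\Om(X,\Om)\neq0$ implies $\dim X\ge d-i$; see \cite{LvO}.

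The ring $S$ is a noetherian domain and a maximal order, because it is complete for a filtration whose graded ring is a polynomial ring over $k$ (see \cite[\S3]{AB1}). Let $\cP$ be the set of its non-zero reflexive prime ideals. We use the following standard facts on noetherian maximal orders \cite{Ch}, \cite[Chapter IV]{MaR}.
\begin{enumerate}[(a)]
\item For an ideal $J\ne0$, the sets $\{q\in\cQ(S)\mid qJ\subseteq S\}$ and $\{q\in\cQ(S)\mid Jq\subseteq S\}$ coincide. They are denoted by $J^{-1}$. A proper non-zero reflexive semiprime ideal is a finite intersection of members of $\cP$.
\item If $P$ is the intersection of $P_1,\dots,P_r\in\cP$, the elements regular modulo $P$ form an Ore set. The localization $S_P$ is a semilocal principal ideal domain with radical $PS_P$ and with invertible maximal ideals $P_iS_P$. We have $S_P/PS_P=\prod_i\cQ(S/P_i)$, $JS_P=S_PJ$ and $J^{-1}S_P=(JS_P)^{-1}$.
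\item An element of some $J^{-1}$ that lies in $S_{P_0}$ for all $P_0\in\cP$ lies in $S$.
\end{enumerate}
We call $P$ as in (b) a \emph{$G$-divisor} if it is $G$-stable. Then $\La_P=S_P\ast G/N$ is a localization of $\La$. If $\cO=\fo$, we write a subscript $\pi$ for the localization at $\pi S$, and call $P$ \emph{prime to $\pi$} if $\pi S$ is none of the $P_i$.

A sub-bimodule of $Q$ over $\La$ is finitely generated on one side if and only if it lies in $J^{-1}\La$ for a $G$-stable ideal $J\ne0$. It is then finitely generated on both sides. The same holds over $\La_P$, with $J$ a power of $P$.

\begin{defi}
An \emph{overorder} of $\La$ (or of $\La_P$) is a subring of $Q$ which contains that ring and is finitely generated as a module over it. A \emph{maximal order containing $\La$} is a maximal overorder.
\end{defi}

The left and right orders of an essential ideal of an overorder are again overorders. So a maximal overorder is a maximal order in the sense of Asano \cite[\S5.1]{MR}, and $\La$ is a maximal order if and only if it has no proper overorder. If $G$ has an open central subgroup $Z\simeq\Z_p^d$, we recover the maximal $\cO[[Z]]$-orders.

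\begin{lem}\label{lem:local}
Let $P$ be a $G$-divisor.
\begin{enumerate}[(i)]
\item If $M$ is a $\La$-bimodule with $J\La\subseteq M\subseteq J^{-1}\La$ for some $G$-stable $J\neq0$, then $M_P:=S_PM=MS_P$. In particular, if $\Si$ is an overorder of $\La$, then $\Si_P$ is an overorder of $\La_P$.
\item Suppose that $x\in J^{-1}\La$, and that each $P_0\in\cP$ contains a $G$-divisor $P'$ with $x\in\La_{P'}$. Then $x\in\La$.
\item Let $\Si$ be an overorder of $\La$. Every overorder $\Si_1\supseteq\Si_P$ of $\La_P$ equals $\Si'_P$ for an overorder $\Si'\supseteq\Si$.
\end{enumerate}
\end{lem}

\begin{proof}
For some $n$ we have $P^n\La_P\subseteq S_PM\subseteq P^{-n}\La_P$. Right multiplication by an element regular modulo $P$ is an automorphism of the finite length $S_P$-module $P^{-n}\La_P/P^n\La_P$. It preserves the submodule defined by $S_PM$, so it is bijective on it. Thus $S_PM$ is a right $S_P$-module, and (i) follows by symmetry. Part (ii) is (c), applied to each coordinate.

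For (iii), let $\Si'$ be the ring of all $x\in\Si_1$ that lie in some $J^{-1}\La$ and in $\Si_{P'}$ for every $G$-divisor $P'$ having no prime in common with $P$. If $J_0\Si\subseteq\La$ and $P^n\Si_1\subseteq\La_P$, then $J_0P^n\Si'\subseteq\La$ by (ii). So $\Si'$ is an overorder. It contains $\Si$ and $\Si_1\cap(P^n)^{-1}\La$, and the localization of the latter is $\Si_1$.
\end{proof}

Let $R$ be $\La_P$, or $\Si_\pi$ for an overorder $\Si$. Then $PR$, respectively $\pi R$, is an invertible ideal in the radical of $R$ with artinian quotient, and essential one-sided ideals have finite colength. So $R$ is hereditary as soon as its simple modules have projective dimension at most one. In particular, if $\cO=\fo$ and $P$ is prime to $\pi$, then $\La_P$ is hereditary, because its radical is $P\La_P$ by Maschke's theorem.

\subsection{Inertia groups}

Let $P_0\in\cP\cup\{0\}$, with $P_0\ne\pi S$ if $\cO=\fo$. The \emph{inertia group} $I(P_0)$ consists of all $g\in G$ that stabilize $P_0$ and induce an inner automorphism of $\cQ(S/P_0)$. It contains $HN$. The next result does not assume $H=1$. Its proof compares commutators of high $p$-th powers in $\gr\Om$, a device also used in \cite{AWZ}.

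\begin{prop}\label{prop:inertia}
Let $g\in I(P_0)\setminus H$ be a torsion element. Then $g$ is a reflection, and $y_\fa^2-1\in P_0$ for its root $\fa$.
\end{prop}

\begin{proof}
Put $B=S/P_0$ and choose a unit $a\in\cQ(B)$ with $sa=as^g$ for all $s\in B$. Then $B'=Ba$ is an $S$-bimodule isomorphic to $Sg/P_0g$, and $M=B\cap B'$ is a non-zero ideal of $B$. Dimensions and $\Ext$-groups refer to right modules in this proof.

\emph{Step 1. There is an $\Om$-bimodule $X$ with $\dim X\ge d-1$ which is a subquotient of both $\Om$ and $\Om g$.}
We have $\Ext^i_S(M,S)\ne0$ for $i=0$ if $P_0=0$. For $P_0\ne0$ this holds with $i=1$, as one sees by localizing at $P_0$. If $\cO=k$, take $X=M$. If $\cO=\fo$, then $M$ has no $\pi$-torsion, and Nakayama's lemma gives
\[
\Ext^i_\Om(M/\pi M,\Om)=\Ext^i_S(M,S/\pi S)\ne0 .
\]
So $\dim M/\pi M\ge d-1$. For large $r$, both $M\cap\pi^rB$ and $M\cap\pi^rB'$ lie in $\pi M$. Hence $M/\pi M$ has a finite filtration by bimodules whose factors are subquotients of $\Om$, and another whose factors are subquotients of $\Om g$. Some factor $X$ of a common Schreier refinement has the required dimension.

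\emph{Step 2. The element $g$ is a reflection.}
Let $x\in N$, $u=x^{p^n}$ and $U=N^{p^{n+\kappa}}$. Then $u$ is central modulo $U$, and the kernel of $\Om\to k[N/U]$ lies in $\fm^{p^{n+\kappa}}$. We apply the Artin--Rees lemma to the two descriptions of $X$. It gives a constant $c$, independent of $x$ and $n$, such that $u\xi-\xi u$ and $u\xi-\xi u^g$ lie in $X\fm^{p^{n+\kappa}-c}$ for all $\xi\in X$. Therefore
\begin{equation}\label{eqn:shift}
X(u^gu^{-1}-1)\subseteq X\fm^{p^{n+\kappa}-c}.
\end{equation}
Put $\phi=\Ad(g^{-1})-1$ and $L'=L\cap\phi(\fg)$. The group $L'/\phi(L)=\hat H^{-1}(\langle g\rangle,L)$ is killed by the order of $g$, hence by $p^{\kappa-1}$. Given $\ell\in L'$, choose $x$ with $\phi(\log x)=p^{\kappa-1}\ell$. For large $n$ the Campbell--Hausdorff formula gives $u^gu^{-1}\equiv\exp(\ell)^{p^{n+\kappa-1}}$ modulo $U$. So (\ref{eqn:shift}) becomes
\[
X(\exp(\ell)-1)^{p^{n+\kappa-1}}\subseteq X\fm^{p^{n+\kappa}-c}.
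\]
For large $n$ we have $p^{n+\kappa}-c>p^{n+\kappa-1}$. As $\gr X$ is generated in degree zero, a power of the image of $\ell$ in $\gr\Om$ annihilates it. These images span a space of linear forms of dimension $\rk\phi$. Thus $d-1\le\dim X\le d-\rk\phi$. Finally $\phi\ne0$, because $g\notin H$.

\emph{Step 3. We have $\tau:=y^2-1\in P_0$, where $y=y_\fa$.}
Put $A=A_\fa$ and $t=y^{p^\kappa}-1$. The ideals of $\cO[[A]]$ generated by $t$ and by $\tau$ are stable under all automorphisms of $A$, so $t$ and $\tau$ are normal in $S$. We have $t=q\tau$ with $q$ in the maximal ideal of $\cO[[A]]$. Moreover $y^g-y$ is a unit multiple of $\tau$, since $\theta_\fa(g^{-1})-1\in2\Z_p^\times$. Consider the operators
\[
\alpha(b)=yb-by,\qquad\beta(b)=yb-by^g
\]
on $\cQ(B)$. They commute with each other and with right multiplication by $\cO[[A]]$, and they preserve $M$. As $y$ is central in $S/St$, we have $\alpha(B)\subseteq Bt$ and $\beta(B')\subseteq B't$.

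The left submodules $\{b\in B\mid bt^i\in M\}$ form an ascending chain, and likewise for $B'$. So there is a $c$ such that $M\cap Bt^r$ and $M\cap B't^r$ lie in $Mt^{r-c}$ for all $r$, where $t^i$ is read as $1$ for $i<0$. It follows that $\alpha^i\beta^{r-i}(M)\subseteq Mt^{r-2c}$ for $0\le i\le r$. Now $\alpha-\beta$ is right multiplication by $y^g-y$, and the binomial theorem gives
\[
M\tau^r\subseteq Mt^{r-2c}=Mq^{r-2c}\tau^{r-2c}\qquad(r\ge2c).
\]
If $\tau\notin P_0$, then $\tau$ is regular in the prime ring $B$. We obtain $M\tau^{2c}\subseteq\bigcap_rBq^r=0$, a contradiction.
\end{proof}

\subsection{Hereditary coefficients}

Let $\fA$ be maximal among the $G$-stable orders in $K[H]$ that contain $\fo[H]$, and let $\fP$ be its radical. The left order of $\fP$ is $G$-stable and so equals $\fA$. Hence $\fA$ is hereditary. It therefore contains the central idempotents of $K[H]$, and in each simple component the invertible ideals are the powers of $\fP$; see \cite[\S39]{Re}. We consider three pairs $(\cO,\mathcal A)$:
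\[
\text{(A)}\ \ (\fo,\fA),\qquad\text{(B)}\ \ (k,\fA/\fP),\qquad\text{(C)}\ \ (k,k)\text{ if }H=1.
\]
For an open subgroup $I\supseteq HN$ we form the crossed product
\[
\mathcal A\{I\}=\mathcal A\otimes_{\cO[H]}\cO[[I]]=(\mathcal A\otimes_\cO S)\ast I/HN.
\]
We put $\fH=\fA\{G\}=\fA\,\fo[[G]]$. This is an overorder of $\fo[[G]]$, and $\fH/\fP\fH=(\fA/\fP)\{G\}$.

\begin{lem}\label{lem:regular}
If $I/H$ is torsion-free, then $T=\mathcal A\{I\}$ has finite global dimension, and the image of $K_0(\mathcal A)$ spans $\Q\otimes K_0(T)$.
\end{lem}

\begin{proof}
The ring $T$ is noetherian and semiperfect, and it is flat over $\mathcal A$. The ring $\cO[[I/H]]$ is local, noetherian and of finite global dimension (see \cite[\S\S4.1, 5.1]{AB1}). Let $V$ be a simple $T$-module. It is finite, and semisimple over $\mathcal A$. For a finitely generated $\cO[[I/H]]$-module $Y$, let $T$ act on $Y\otimes_\cO V$ by $ag(y\otimes w)=gy\otimes agw$. Then
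\begin{equation}\label{eqn:induced}
\cO[[I/H]]\otimes_\cO V\simeq T\otimes_{\mathcal A}V,
\end{equation}
and this module has projective dimension at most one, as $\mathcal A$ is hereditary. Tensoring a finite free resolution of the $\cO[[I/H]]$-module $\cO$ with $V$, we see that $V$ has finite projective dimension. By the theory of minimal resolutions, $T$ has finite global dimension.

Since $I/H$ is pro-$p$, every simple quotient of (\ref{eqn:induced}) is isomorphic to $V$. So the $\mathcal A$-projective cover of $V$ induces to a positive multiple of the $T$-projective cover of $V$. The latter covers generate $K_0(T)$.
\end{proof}

The following reduction to inertia groups is a form of the usual argument with X-inner automorphisms \cite{Pa}. For $P=0$ we put $S_P=\cQ(S)$.

\begin{prop}\label{prop:simple}
Let $P_0$ be as in Proposition \ref{prop:inertia}, and suppose that it contains $y_\fa^2-1$ for no root $\fa$. Put $P=\bigcap_gP_0^g$ and $R=\mathcal A\{G\}_P$. Then every simple $R$-module $V$ has finite projective dimension, and its class in $\Q\otimes K_0(R)$ lies in the span of the image of $K_0(\mathcal A)$.
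\end{prop}

\begin{proof}
By Proposition \ref{prop:inertia} the group $I=I(P_0)$ has $I/H$ torsion-free. Put $R_I=\mathcal A\{I\}_P$, and use bars for reduction modulo $P$. Let $e_0$ be the central idempotent of $\bar S_P$ that belongs to the factor $F=\cQ(S/P_0)$, and put $E=\bar R_Ie_0$. Then $\bar Re_0=\bigoplus_{g\in G/I}gE$. As an $\bar S_P$-bimodule, $gE$ is a direct sum of copies of the simple bimodule $gF$. Moreover $gF\simeq g'F$ if and only if $gI=g'I$, by the definition of $I$. So the $gE$ are the isotypic components of $\bar Re_0$.

Now $V$ is an $\bar R$-module. Its annihilator $\fM$ in $\bar R$ satisfies $\fM e_0=\bigoplus_g(\fM\cap gE)=\bigoplus_gg(\fM\cap E)$, and thus
\[
(\bar R/\fM)e_0\simeq R\otimes_{R_I}E/(\fM\cap E).
\]
The left hand side is a positive multiple of $V$, because the conjugates of $e_0$ add up to $1$. The right hand side is obtained from a cyclic $\mathcal A\{I\}$-module by flat base change. So Lemma \ref{lem:regular} applies.
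\end{proof}

For $\eta\in\Irr(H)$ let $\ve(\eta)$ be the corresponding primitive central idempotent of $K[H]$, and let $\ve_\eta$ be the sum of its distinct $G$-conjugates. The distinct $\ve_\eta$ correspond to the orbits of $G\times\Gal(\qpc/K)$ on $\Irr(H)$. Results like (i) and (ii) below are due to Ritter and Weiss \cite{RW} in dimension one, and to Ardakov and Brown \cite{AB2} and Ardakov \cite{Ar2} for $k[[G]]$.

\begin{cor}\label{cor:structure}
\begin{enumerate}[(i)]
\item If $\cO=\fo$, the $Q\ve_\eta$ are the simple components of $Q$.
\item The ring $\fH/\fP\fH$ is semiprime, and $\fH_\pi$ is hereditary.
\item Let $P_0\ne0$ and $P$ be as in Proposition \ref{prop:simple}. Then $\La_P$ is hereditary, and every simple module has class zero in $\Q\otimes K_0(\La_P)$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (A) we have $R=Q$ or $R=\La_P$. The map $K_0(\fA)\to K_0(R)$ factors through $K_0(K[H])$ and identifies $G$-conjugate modules. So the span of its image is the span of the classes $[R\ve_\eta]$. For $P_0=0$ this shows that $Q$ has no more simple components than there are distinct $\ve_\eta$, which is (i). For $P_0\neq0$ it gives (iii) for $\cO=\fo$, because $Q\otimes_RV=0$ and the classes $[Q\ve_\eta]$ are linearly independent.

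In case (C) we get $[V]=0$ in the same way. Also $\Ext^i_R(V,R)=\Ext^i_{S_P}(V,S_P)=0$ for $i\ge2$. As $V$ has finite projective dimension, that dimension is at most one. This completes (iii).

In case (B) with $P_0=0$, the ring $R=\fH_\pi/\fP\fH_\pi$ is a crossed product of the semisimple ring $\fA/\fP\otimes_k\cQ(\Om)$ with a finite group. So it is artinian and self-injective. Its simple modules have finite projective dimension, and hence it is semisimple. Thus $\fH/\fP\fH$ is semiprime, and the radical of $\fH_\pi$ is the invertible ideal $\fP\fH_\pi$.
\end{proof}

\section{Traces and conductors}

We begin with a classical argument from the arithmetic of maximal orders.

\begin{lem}\label{lem:invertible}
Let $R$ be $\La_P$, or $\Si_\pi$ for an overorder $\Si$. Suppose that $R$ is not properly contained in an overorder. Then $R$ is hereditary, and $\Ext^1_R(V,V')=0$ for non-isomorphic simple modules $V,V'$.
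\end{lem}

\begin{proof}
Let $\fj$ be $PR$ or $\pi R$ respectively, and take a shortest product of maximal ideals that lies in $\fj$. Any maximal ideal $\fM$ contains $\fj$, so the product may be written as $\fb\fM\fc$. Then $\fc\fj^{-1}\fb\fM$ lies in the left order of $\fc$, which is $R$. But $\fc\fj^{-1}\fb\not\subseteq R$, since $(\fj\fc\fj^{-1})\fb$ is a shorter product. Hence $\fM^*=\{q\in Q\mid q\fM\subseteq R\}$ is larger than the left order $R$ of $\fM$, and so $\fM^*\fM=R$. By symmetry $\fM$ is invertible. Thus $R$ is hereditary, and distinct maximal ideals satisfy $\fM'\fM=\fM\cap\fM'$. The latter equality shows that an extension of non-isomorphic simple modules is semisimple.
\end{proof}

\begin{defi}
Suppose that $R=\La_P$ is hereditary. A simple $R$-module is \emph{singular} if its class in $K_0(R)$ is non-zero.
\end{defi}

Let $\fr$ be the radical of $R$. Finitely generated projective modules are determined by their reductions modulo $\fr$. So $K_0(R)\to K_0(R/\fr)$ is injective, and $K_0(R)$ is torsion-free. For simple $V$ this map sends
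\begin{equation}\label{eqn:class}
[V]\longmapsto[V]-[\Tor_1^R(R/\fr,V)]=[V]-[\fr\otimes_RV].
\end{equation}

\begin{prop}\label{prop:hereditary}
Let $R=\La_P$ be hereditary, let $\Si$ be an overorder of $R$, and let $z\in\zeta(R)$.
\begin{enumerate}[(i)]
\item If $z$ annihilates all singular simple modules, then $z\Si\subseteq R$. Moreover $P^n\Si\subseteq R$ for an $n$ that does not depend on $\Si$.
\item Let $\cO=\fo$ and let $P$ be prime to $\pi$. Then $V$ is singular if and only if $\fr\otimes_RV\not\simeq V$. If $\Si$ is maximal and $z\Si\subseteq R$, then $z$ annihilates all singular simple modules.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The conductor $\ff=\{x\in Q\mid x\Si\subseteq R\}$ is an ideal of $R$ and a right ideal of $\Si$, and it contains a power of $\fr$. As $\Si$ is a projective right $R$-module, the dual basis lemma gives $\Si\ff=\Si$. Hence $\ff^2=\ff\Si\ff=\ff$. It follows that $\ff=(\ff+\fr)^n$ for large $n$. So only finitely many ideals $\ff$ occur, which proves the second assertion.

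Let $\fM$ be the annihilator of a non-singular simple module. Then $[\fM]=[R]$, so $\fM=Rx$ with $x$ regular. The ideals $\fM^n=Rx^n$ decrease strictly. Since $\ff$ is idempotent and $R/\ff$ is artinian, $\ff\not\subseteq\fM$. Thus $z$ lies in every maximal ideal containing $\ff$, and $z^n\in\ff$ for some $n$.

Let $\ff'\supseteq\ff$ be the conductor of the overorder $\Si'=R+z\Si$. Then $1\in\Si'\ff'\subseteq\ff'+z\Si$. Write $1=f+x$ with $f\in\ff'$ and $x\in z\Si$. We have $x^n\in\ff$, and $\ff'$ is a right ideal of $\Si'$. So $1=f(1+x+\dots+x^{n-1})+x^n\in\ff'$, which means $\Si'=R$.

(ii) Here $\fr=PR$ is invertible, so $\fr\otimes_RV$ is simple, and the first assertion follows from (\ref{eqn:class}). Let $V$ be singular with annihilator $\fM$, and write $R/\fM\simeq V^m$. By (\ref{eqn:class}) the class of $\fM/\fr\fM$ is $[R/\fr]-m[V]+m[\fr\otimes_RV]$. This does not involve $V$, so $\fM^2=\fM$.

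Put $\fM^*=\{q\in Q\mid\fM q\subseteq R\}$. Then $\fM\fM^*\subseteq\fM$, and $1\in\fM^*\fM$ because $\fM$ is projective. Moreover
\[
(\Si\fM\Si)\,z\fM^*=\Si\fM(z\Si)\fM^*\subseteq\Si\fM\fM^*\subseteq\Si\fM\Si.
\]
As $\Si$ is maximal, $z\fM^*\subseteq\Si$. Hence $z^2\fM^*\subseteq R$ and $z^2\in z^2\fM^*\fM\subseteq\fM$. Since $z$ is central, $z\in\fM$.
\end{proof}

From now on $\cO=\fo$, except in the proof of Theorem \ref{thm:maximal}. For an open normal subgroup $U$ of $G$, let $t_U\colon\La_K\to K$ give the coefficient of $1$ in $K[G/U]$. These maps satisfy $t_U(xy)=t_U(yx)$, and a right $\La$-submodule of $\La_K$ lies in $\La$ if and only if all $t_U$ map it into $\fo$. Hence, for $\La$-bimodules $M,M'\subseteq\La_K$ and $z\in\zeta(\La_K)$,
\begin{equation}\label{eqn:trace}
zMM'\subseteq\La\iff zM'M\subseteq\La.
\end{equation}

\begin{prop}\label{prop:transfer}
Let $\Si,\Si'$ be overorders of $\La$ with $\Si_\pi$ hereditary. If $z\in\zeta(\La_K)$ satisfies $z\Si\subseteq\La$, then $z\Si'_\pi\subseteq\La_\pi$.
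\end{prop}

\begin{proof}
Since $Q=\La_\pi[1/p]$, intersecting $\Si$ and $\Si'$ with $\La_K$ does not change their localizations. So we may assume that both lie in $\La_K$. Put $M=\Si'\Si$ and $M'=\{x\in\Si\mid xM\subseteq\Si\}$. The right $\Si_\pi$-module $M_\pi$ is projective. Its dual is $M'_\pi$, because $M$ is finitely generated over $\Si$. Thus $1\in M_\pi M'_\pi=(MM')_\pi$, and so $\Si'_\pi\subseteq(MM')_\pi$. Now $zM'M\subseteq z\Si\subseteq\La$, and (\ref{eqn:trace}) gives $zMM'\subseteq\La$.
\end{proof}

The conductor of $\fH$ comes from Jacobinski's formula for the hereditary order $\fA$, which we recall. The set $\fA^\#=\{x\in K[H]\mid\fA x\subseteq\fo[H]\}$ is the dual of $\fA$ for the trace form given by the coefficient of $1$. On $K[H]\ve(\eta)$ this form is $\eta(1)/|H|$ times the reduced trace to $K$. By the block matrix description of $\fA\ve(\eta)$ \cite[Theorem 39.14]{Re}, its dual for the reduced trace to the center $K(\eta)$ is $\pi_\eta^{-1}\fP\ve(\eta)$. Therefore
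\begin{equation}\label{eqn:dual}
\fA^\#\ve(\eta)=\frac{|H|}{\eta(1)}\,\fD^{-1}(K(\eta)/K)\,\pi_\eta^{-1}\,\fP\ve(\eta).
\end{equation}
A continuous section of $G\to G/H$ identifies $\La$ with $\fo[H]\otimes_\fo\fo[[G/H]]$ as an $\fo[H]$-module. So for $z\in\zeta(\La_K)$ we obtain
\begin{equation}\label{eqn:condH}
z\fH\subseteq\La\iff\fA z\subseteq\La\iff z\in\fA^\#\fH.
\end{equation}

\section{A formula for the central conductor}

\begin{theo}\label{thm:main}
Let $p$ be any prime and $G$ any compact $p$-adic Lie group. Every overorder of $\La=\fo[[G]]$ lies in a maximal one. For a maximal order $\tilde\La\supseteq\La$ and $z\in\zeta(\La_K)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $z\tilde\La\subseteq\La$.
\item $v(\omega_\chi(z))\ge c_\chi$ for all $\chi\in\Irr(G)$, and $\omega_\chi(z)=0$ for all exceptional $\chi$.
\item $z\Si\subseteq\La$ for every overorder $\Si$.
\end{enumerate}
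In particular, the central conductor $\cF(\La):=\cF(\tilde\La/\La)$ is independent of $\tilde\La$ and is given by (\ref{eqn:main}).
\end{theo}

We first treat the prime above $p$. Fix $\eta\in\Irr(H)$ and define $e$ by $\fP^e\ve_\eta=p\fA\ve_\eta$. For $0\ne z\in\zeta(\La_K)\ve_\eta$ let $a$ be the largest integer with $z\in\fP^a\fH$, and put $v_\eta(z)=a/e$. We say that $\chi$ \emph{lies over} $\eta$ if $\eta$ occurs in $\chi|_H$.

\begin{lem}\label{lem:inf}
We have $v_\eta(z)=\inf v(\omega_\chi(z))$, where $\chi$ runs through the characters lying over $\eta$.
\end{lem}

\begin{proof}
The ideal $z\fP^{-a}\fH$ of $\fH$ is not contained in $\fP\fH$, and its $e$-th power is generated by $w=p^{-a}z^e$. By Corollary \ref{cor:structure}(ii), $w$ is not nilpotent modulo $\pi\fH$. As $w\in\fH$, all $\omega_\chi(w)$ are integral. Suppose that their valuations have a positive lower bound for $\chi$ over $\eta$. The other characters kill $w$ or are Galois conjugates of these. Replacing $w$ by a power, we may thus assume that $v(\omega_\chi(w))\ge1$ for all $\chi\in\Irr(G)$.

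Consider the finitely generated $\Om$-module $Y=\fH/\pi\fH$. Choose $r$ such that $w$ is injective on $X=w^rY$. By the Artin--Rees lemma there is a $c$ such that, for all $i$,
\begin{equation}\label{eqn:AR}
X\cap\fm^{i+c}Y\subseteq\fm^iX,\qquad wX\cap\fm^{i+c}X\subseteq w\fm^iX.
\end{equation}
Let $U=N^{p^m}$ and $n=dm+v([G:N])+r+1$. The image of $(w/p)^n$ in $K[G/U]$ is central and integral, so it lies in $|G/U|^{-1}\fo[G/U]$. Hence the image of $w^n$ lies in $p\,\fo[G/U]$. As $\fH$ is free over $S$, this gives $w^n\in\fm^{p^m}Y$. By (\ref{eqn:AR}) and the injectivity of $w$, we get $w^r\in\fm^{p^m-c(n+1)}X$. The exponent tends to infinity with $m$. So $w^r=0$ in $Y$, a contradiction.
\end{proof}

For $\chi$ over $\eta$ put $K_\chi=K(\chi(h)\mid h\in H)$. The cohomological argument in the next proof is adapted from \cite[Lemma 1.2]{Ni}. The fact that central elements are supported on $\Delta$ is known; compare \cite{Ar1}.

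\begin{lem}\label{lem:values}
We have $v_\eta(z)\in v(\pi'_\eta)\Z$. If $p$ is odd and $\Delta/H$ is central in $G/H$, then $v_\eta(z)\in v(K_\chi^\times)$.
\end{lem}

\begin{proof}
View $z$ as a bounded measure on $G$ that is invariant under conjugation. Let $U\subseteq N$ be open and normal in $G$, and let $gU$ be disjoint from $\Delta$. Then $U$ acts on $gU$ by conjugation without finite orbits. By compactness, the least orbit length on $gU/U'$ tends to infinity as the open normal subgroup $U'$ shrinks. These lengths are powers of $p$, so $z(gU)=0$.

Choose $U$ such that the image of $z$ in $K[G/U]$ is not in the image of $\fP^{a+1}\fH$. Decompose it along the cosets of $HU$. Some component is $xg$ with $x\in\fP^a\ve_\eta\setminus\fP^{a+1}$. By the first paragraph we may take $g\in\Delta$. As $\Delta/H$ is pro-$p$, we may also assume that $g$ generates a pro-$p$-group. The element $xg$ of $\La_K$ commutes with $H$, since its image in $K[G/U]$ does.

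Replacing $\eta$ by a conjugate, we may assume $x\ve(\eta)\notin\fP^{a+1}$. As $xg$ commutes with $K[H]$, the element $g$ fixes $\ve(\eta)$, and $x\ve(\eta)$ is a non-zero normal element of the simple algebra $K[H]\ve(\eta)$. So it is a unit there, and $g$ acts as conjugation by its inverse. Hence $g$ fixes $\eta$, and $x\ve(\eta)$ normalizes $\fA\ve(\eta)$. It follows that $x\fA\ve(\eta)=\fP^a\ve(\eta)$.

Extend $\eta$ to a character $\tilde\eta$ of $H\overline{\langle g\rangle}$ with open kernel. Then $xg$ acts by a scalar $\lambda=\tilde\eta(xg)/\eta(1)$ with $v(\lambda)=a/e$, and $\lambda$ lies in a cyclotomic extension of $K$. If $\sigma\in\Gal(\qpc/K(\eta))$, then ${}^\sigma\tilde\eta=\tilde\eta\rho_\sigma$ for a linear character $\rho_\sigma$ trivial on $H$. Thus
\begin{equation}\label{eqn:cocycle}
\sigma(\lambda)/\lambda=\rho_\sigma(g)\in\mu_{p^\infty}.
\end{equation}
Let $F$ be the maximal unramified extension of $K(\eta)$ if $p$ is odd, and of $K(\eta)(\sqrt{-1})$ if $p=2$. For large $n$ we have $\lambda\in F(\mu_{p^n})$, and (\ref{eqn:cocycle}) is a cocycle with values in $\mu_{p^n}$. Since $p$ is odd or $\sqrt{-1}\in F$, the group $H^1(\Gal(F(\mu_{p^n})/F),\mu_{p^n})$ vanishes \cite[\S9.1]{NSW}. So $\lambda\in\mu_{p^n}F^\times$, which proves the first assertion.

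If $\Delta/H$ is central in $G/H$, then $G$ stabilizes the coset $Hg$, and so $xg$ is central in $\La_K$. Any $\sigma\in\Gal(\qpc/K_\chi)$ maps $\eta$ to a conjugate $\eta^u$ with $u\in G$. Then ${}^\sigma\tilde\eta=\tilde\eta^u\rho_\sigma$, and (\ref{eqn:cocycle}) still holds. For odd $p$ we may therefore take for $F$ the maximal unramified extension of $K_\chi$.
\end{proof}

\begin{prop}\label{prop:p-part}
Let $z\in\zeta(\La_K)$. Then $z\fH\subseteq\La$ if and only if $v(\omega_\chi(z))\ge c_\chi$ for all $\chi\in\Irr(G)$.
\end{prop}

\begin{proof}
Since $\ve_\eta\in\fH$, we may assume $0\ne z=z\ve_\eta$. Let $\chi$ lie over $\eta$. By (\ref{eqn:dual}) and (\ref{eqn:condH}), we have $z\fH\subseteq\La$ if and only if $v_\eta(z)>c_\chi-v(\pi'_\eta)$. Both $c_\chi$ and $v_\eta(z)$ lie in $v(\pi'_\eta)\Z$, by Lemma \ref{lem:values}. So this is equivalent to $v_\eta(z)\ge c_\chi$. Now apply Lemma \ref{lem:inf}.
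\end{proof}

We turn to the primes defined by reflections. Fix a one-dimensional ideal $\fa$ and an integer $n\ge1$. Write $D=D_\fa$, $\theta=\theta_\fa$, $A_n=A_\fa^{p^n}$ and $t=y_\fa^{p^n}-1$. For $\psi,\psi'\in\Irr(D/A_n)$ write $\psi\sim\psi'$ if they lie in the same orbit of $G_\fa\times\Gal(\qpc/K)$.

\begin{prop}\label{prop:reflection}
The ideal $P=\bigcap_g t^gS$ is a $G$-divisor prime to $\pi$. An element $z\in\zeta(\La)$ annihilates all singular simple $\La_P$-modules if and only if $\omega_\chi(z)=0$ whenever $\chi|_D$ has a constituent $\psi\in\Irr(D/A_n)$ with $\psi\theta\not\sim\psi$.
\end{prop}

\begin{proof}
The ideal $tS$ is invertible, and $S/tS=\fo[[N/A_n]]$ is semiprime without $\pi$-torsion. This gives the first assertion. If $g\notin G_\fa$, then $A_n^g$ has infinite image in $N/A_n$, and so $t^g$ is regular modulo $tS$. Hence $S_P/PS_P$ is the product of the rings $\cQ(S/t^gS)$ over $g\in G_\fa\backslash G$. Let $e_\fa$ be the idempotent of the factor $\cQ(S/tS)$. Put $R=\La_P$, $\fr=PR$ and $\bar R=R/\fr$. Then $\bar Re_\fa\bar R=\bar R$ and
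\[
e_\fa\bar Re_\fa=\cQ(\fo[[G_\fa/A_n]]).
\]
For an $\bar R$-module $V$, the summand $e_\fa V$ is the set of $A_n$-invariants. We apply Morita equivalence, and Corollary \ref{cor:structure}(i) to the group $G_\fa/A_n$, whose largest finite normal subgroup is $D/A_n$. Thus the simple $R$-modules $V(\psi)$ correspond to the classes of $\psi\in\Irr(D/A_n)$ under $\sim$. If $W_\psi$ is the irreducible $K$-representation of $D$ belonging to $\psi$, then $V(\psi)$ is the unique simple module that contains $W_\psi$.

Let $V=V(\psi)$. The module $\fr\otimes_RV=PS_P\otimes_{S_P}V$ contains $PS_P\otimes_{S_P}e_\fa V$. The latter is $G_\fa$-isomorphic to $tS_P\otimes_{S_P}e_\fa V$, because $PS_P$ is the product of $tS_P$ with an invertible ideal comaximal to $tS_P$. For $x\in D$ we have
\[
xtx^{-1}=(1+t)^{\theta(x)}-1\equiv\theta(x)t\pmod{t^2}.
\]
So $t\otimes W_\psi\simeq W_{\psi\theta}$, and $\fr\otimes_RV(\psi)\simeq V(\psi\theta)$. By Proposition \ref{prop:hereditary}(ii), $V(\psi)$ is singular if and only if $\psi\theta\not\sim\psi$.

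It remains to decide when $z$ annihilates $V(\psi)$. Write $W_\psi\simeq K[D/A_n]f$ with an idempotent $f$, and consider
\[
Y=\La\otimes_{\fo[[D]]}W_\psi=\bigoplus_{g\in G/G_\fa}g\,\fo[[G_\fa/A_n]][1/p]\,f.
\]
This module embeds in its localization $\bar Re_\fa f$, which is a positive multiple of $V(\psi)$. So $zV(\psi)=0$ if and only if $zY=0$. For small open normal subgroups $U$, the $U$-coinvariants of $Y$ form the induced representation $\mathrm{Ind}_{DU}^GW_\psi$, and $Y$ embeds in the product of these. By Frobenius reciprocity, $zY=0$ if and only if $\omega_\chi(z)=0$ for all $\chi$ such that $\psi$ occurs in $\chi|_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Si$ be an overorder. Each $P_0\in\cP$ is of one of three types.
\begin{enumerate}[(1)]
\item $P_0=\pi S$. If $v(\omega_\chi(z))\ge c_\chi$ for all $\chi$, then $z\fH\subseteq\La$ by Proposition \ref{prop:p-part}. So $z\Si_\pi\subseteq\La_\pi$ by Corollary \ref{cor:structure}(ii) and Proposition \ref{prop:transfer}.
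\item $P_0$ contains $y_\fa^2-1$ for one of the finitely many roots $\fa$. Then $P_0$ contains the $G$-divisor $P$ of Proposition \ref{prop:reflection} for $n=1$. If $z\in\zeta(\La)$ vanishes at all exceptional characters, then $z\Si_P\subseteq\La_P$ by Proposition \ref{prop:hereditary}(i).
\item $P_0$ is of neither type. For $P=\bigcap_gP_0^g$ there are no singular modules, by Corollary \ref{cor:structure}(iii). So $\Si_P=\La_P$ by Proposition \ref{prop:hereditary}(i).
\end{enumerate}
Suppose that (ii) holds. Then $z\in z\fH\subseteq\La$, and Lemma \ref{lem:local}(ii) gives $z\Si\subseteq\La$. This is (iii), which trivially implies (i).

Next, the condition in (1) holds for $z=|H|$. In (2), a power of $P$ independent of $\Si$ multiplies $\Si_P$ into $\La_P$, by Proposition \ref{prop:hereditary}(i). So Lemma \ref{lem:local}(ii) yields a single $G$-stable ideal $J\ne0$ with $\Si\subseteq J^{-1}\La$ for all $\Si$. As $J^{-1}\La$ is a noetherian module, every overorder lies in a maximal one.

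Finally suppose that (i) holds. By Lemma \ref{lem:local}(iii), every $\tilde\La_P$ is a maximal overorder of $\La_P$. In particular $\tilde\La_\pi$ is hereditary by Lemma \ref{lem:invertible}. Proposition \ref{prop:transfer} gives $z\fH\subseteq\La_\pi\cap\La_K=\La$, and the inequalities in (ii) follow from Proposition \ref{prop:p-part}. The vanishing at exceptional characters follows from Propositions \ref{prop:hereditary}(ii) and \ref{prop:reflection}, applied for all $\fa$ and $n$.
\end{proof}

\example Let $p=2$, $K=\Q_2$ and let $H=\langle i,j\rangle$ be the quaternion group of order $8$. Let $G=H\rtimes\Z_2$, where a generator $\gamma$ of $\Z_2$ acts by $\gamma i\gamma^{-1}=i$ and $\gamma j\gamma^{-1}=ij$. Let $\eta$ be the irreducible character of $H$ of degree $2$. The element $z=(1-i^2)(1-i)\gamma$ is central, and $z^4=-64\gamma^4\ve_\eta$. For $\chi$ over $\eta$ we get $v(\omega_\chi(z))=3/2=c_\chi$. So $z\in\cF(\La)$, although $v(|H|/\eta(1))=2$. Thus the last term of (\ref{eqn:c}) cannot be omitted.

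\example Let $G=\Z_p\rtimes\{\pm1\}$, with $\gamma$ a generator of $\Z_p$. The exceptional characters are the linear ones, and $\cF(\La)=(\gamma-\gamma^{-1})^2\zeta(\La)$. For $G=\Z_p\rtimes\Z_p^\times$ we have $\Delta=1$ and $\zeta(\La)=\fo$. The trivial character is exceptional, and so $\cF(\La)=0$.

\section{Consequences of the central conductor formula}

\subsection{The classical shape of the formula}

For finite $G$ there are no exceptional characters and $\omega_\chi(z)\in K(\chi)$, so (\ref{eqn:main}) is Jacobinski's formula. In general, $\omega_\chi$ identifies the $G$-invariants of $\zeta(K[H])\ve_\eta$ with $K_\chi$, for $\chi$ over $\eta$.

\begin{cor}
Let $p$ be odd. Suppose that $G$ has no reflections and that $\Delta/H$ is central in $G/H$. (This holds if $G/H$ is uniform, for instance if $G=H\rtimes\Z_p^d$.) Then
\[
\cF(\La)=\bigoplus_{\ve_\eta}\frac{|H|}{\eta(1)}\big(\fD^{-1}(K(\eta)/K)\cap K_\chi\big)\,\zeta(\tilde\La)\ve_\eta .
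\]
\end{cor}

\begin{proof}
There are no exceptional characters, so $\tilde\La\subseteq|H|^{-1}\La$. In particular all $\omega_\chi$ are integral on $\zeta(\tilde\La)$. Conversely, by Lemma \ref{lem:inf}, the elements of $\zeta(\La_K)$ on which all $\omega_\chi$ are integral form the ring $\zeta(\fH)$. As $\zeta(\fH)\tilde\La$ is an overorder, $\zeta(\fH)=\zeta(\tilde\La)$. By Lemma \ref{lem:values}, every element of $\zeta(\La_K)\ve_\eta$ other than $0$ is the product of an element of $K_\chi^\times$ and an element with $v_\eta=0$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:inf}.
\end{proof}

For $G=H\rtimes\Z_p$ we have $\chi(1)=w_\chi\eta(1)$ in the notation of \cite{Ni}. Let $K(\eta)/K_\chi$ have different exponent $k_\chi$ and ramification index $e_\chi$. By transitivity of the different, the corollary is then Nickel's formula with $r_\chi=-\lfloor k_\chi/e_\chi\rfloor$. This recovers the exponent determined by Forr\'as \cite[Proposition 3.3]{Fo1}.

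\subsection{Completed group algebras that are maximal orders}

Following \cite[\S4.5]{AB1}, call $G$ \emph{dihedral-free} if every closed subgroup of dimension one with open normalizer is isomorphic to $\Z_p$. The algebra $k[[G]]$ is prime if and only if $H=1$ \cite{AB2}. So for $k=\mathbb F_p$ the equivalence of (a) and (d) below is the conjecture of Ardakov and Brown.

\begin{theo}\label{thm:maximal}
Let $G$ be a compact $p$-adic Lie group.
\begin{enumerate}[(i)]
\item The ring $\fo[[G]]$ is a maximal order if and only if $p\nmid|H|$ and $G$ has no exceptional characters.
\item If $H=1$, the following are equivalent: (a) $G$ is dihedral-free; (b) $G$ has no reflections; (c) $\fo[[G]]$ is a maximal order; (d) $k[[G]]$ is a maximal order.
\end{enumerate}
\end{theo}

\begin{proof}
The ring $\fo[[G]]$ is a maximal order if and only if its central conductor contains $1$. We have $c_\chi\le v(|H|)$ for all $\chi$, and $c_\chi>v(|H|)-1$ for the trivial character. So (i) follows from Theorem \ref{thm:main}.

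Now let $H=1$. If $\fa$ is a root, then $D_\fa$ has open normalizer and contains torsion, and the trivial character is exceptional. Thus (a) implies (b), and (b) is equivalent to (c). Conversely, let $C$ be a closed subgroup of dimension one with open normalizer, not isomorphic to $\Z_p$. Then $C$ contains a torsion element $g\ne1$, and its Lie algebra $\fa$ is an ideal. The element $g$ acts trivially on $\fg/\fa$, but not on $\fg$. So it is a reflection, and (b) implies (a).

For the rest of the proof let $\cO=k$ and $\La=k[[G]]$. Suppose that (b) holds, and let $\Si$ be an overorder. Corollary \ref{cor:structure}(iii) and Proposition \ref{prop:hereditary}(i) give $\Si_P=\La_P$ for $P=\bigcap_gP_0^g$ and every $P_0\in\cP$. So $\Si=\La$ by Lemma \ref{lem:local}(ii), and (d) holds.

Finally, suppose that (d) holds and that $\fa$ is a root. Put $D=D_\fa$ and $\theta=\theta_\fa$. The kernel of $\theta|_D$ is torsion-free, since $H=1$. Hence $D=\Z_p\rtimes\mu$, where $\mu\ne1$ is a finite group acting faithfully through $\theta$. The ideal $P_0=(y_\fa-1)S$ lies in $\cP$ and has stabilizer $G_\fa$. Put $P=\bigcap_gP_0^g$ and $R=\La_P$, and let $e_0\in S_P/PS_P$ be the idempotent of $P_0$. By Lemma \ref{lem:local}(iii), Lemma \ref{lem:invertible} applies to $R$.

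For $i=0,1$ consider the finite length $R/PR$-modules $Y_i=R\otimes_{k[[D]]}k(\theta^i)$. The summand $e_0Y_i$ is a localization of $k[[G_\fa]]\otimes_{k[[D]]}k(\theta^i)$. As $D$ is normal in $G_\fa$ and $\theta$ is a character of $G_\fa$, it is a non-zero direct sum of copies of $k(\theta^i)$ over $k[[D]]$. Since $R$ is flat over $k[[D]]$, the group
\[
\Ext^j_R(Y_0,Y_i)=\Ext^j_{k[[D]]}(k,Y_i)
\]
has $H^j(D,k(\theta^i))$ as a direct summand.

If $p=2$, then $D$ retracts onto a group of order $2$, so $H^2(D,k)\ne0$. This contradicts the fact that $R$ is hereditary. If $p$ is odd, then $\theta|_D$ is non-trivial modulo $p$. As $e_0$ kills no simple $R$-module, $Y_0$ and $Y_1$ have no common composition factor. So $\Ext^1_R(Y_0,Y_1)=0$ by Lemma \ref{lem:invertible}. But $H^1(D,k(\theta))=\mathrm{Hom}_\mu(\Z_p,k(\theta))\ne0$, again a contradiction. Thus (d) implies (b).
\end{proof}

\end{document}
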